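# A short proof that homology guts carry a pseudo-Anosov semiflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Huang proved that a pseudo-Anosov flow without perfect fits induces a tight semiflow on the homology guts of every primitive class that it carries. We give a simpler proof. Like the original, it starts from the strong transverse surface theorem. After that it uses one observation about asymptotic orbits, plane topology, and standard facts about the flow and its blowups. All the product annuli are put in position at once.

## 1. Statement and previous work

Let $M$ be a closed, connected, oriented 3-manifold with a pseudo-Anosov flow $\varphi$ without perfect fits. As in [H], suspension Anosov flows are excluded, so $M$ is irreducible and atoroidal (see [LMT, §2]). Let $\mathcal C_2(\varphi)\subset H_2(M;\mathbb R)$ be the cone on which the Thurston norm equals minus the Euler class of $\varphi$.

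Cutting $M$ along a taut surface $F$ gives a sutured manifold $N$ with $\partial N=R_-\sqcup R_+$. A *product annulus* is a properly embedded incompressible annulus joining $R_-$ to $R_+$. There are no product discs, since $N$ has no sutures. Decompose $N$ along a maximal family of disjoint, pairwise non-parallel product annuli. The product components are the *windows*, and the others form the *guts* of $F$.

A *facet* for a primitive class $z$ is the union of a maximal family of disjoint, non-parallel taut surfaces representing $z$. Its guts are the *homology guts* $\operatorname{Guts}(M,z)$. They do not depend on the choices [AZ, Theorem 1.1].

A *flow annulus* is an annulus $S^1\times[0,1]$ whose interval fibres are orbit segments from $R_-$ to $R_+$. A semiflow on a sutured manifold without toral sutures is *tight* if it enters transversely through $R_-$, leaves transversely through $R_+$, and every sutured annulus is a flow annulus.

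**Theorem 1** ([H, Theorem 5.1 and Lemma 5.11]). *For every primitive $z\in\mathcal C_2(\varphi)$, the sutured manifold $\operatorname{Guts}(M,z)$ carries a tight semiflow induced by $\varphi$, namely the restriction of a dynamic blowup of $\varphi$. On each window this blowup restricts to a product flow.*

We prove this for the guts of any taut $F$ with $[F]\in\mathcal C_2(\varphi)$. The main step is the following.

**Theorem 2.** *Let $F$ be taut with $[F]\in\mathcal C_2(\varphi)$, and let $E_1,\dots,E_n$ be disjoint, pairwise non-parallel product annuli in $N$. After an isotopy of $F$, there are a dynamic blowup $\psi'$ of $\varphi$ positively transverse to $F$, and disjoint product annuli $E_i'$ isotopic to $E_i$, such that each $E_i'$ is a flow annulus of $\psi'$ or is transverse to $\psi'$.*

### Previous proofs

Huang proves Theorem 2 for one annulus [H, Theorem 4.1] and then applies it to a family. A lifted annulus joins two lifts of $F$, whose projections to the orbit space are called *shadows*. Huang classifies deck transformations by their action on Fenley's compactified orbit space, and studies the shadows separately in the hyperbolic, regular periodic and singular periodic cases.

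Junzhi Huang and Taylor [HT, Lemmas 3.1 and 3.2] have a quicker argument for a weaker statement. They split into cases according to whether the shadows meet. If the shadows meet, they show that the intersection is connected, obtain an immersed flow annulus, and resolve its self-intersections. Otherwise they identify the boundary curves of the annulus but do not put it in position. The simplest proof of Theorem 1 that I can assemble from the literature combines their argument with the further blowup of [H, Lemma 4.8].

Both routes use the structure theory of shadows from [Fe2] and [LMT, §§7–8]. This theory describes the frontier of a shadow, proves that all its frontier leaves are periodic, and determines its position near a blown-up orbit.

### What is new

| Ingredient | [H] | [HT] combined with [H] | Here |
|---|---|---|---|
| Strong transverse surface theorem | yes | yes | yes |
| Ideal circle, classification of deck transformations | yes | no | no |
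| Structure theory of shadows | yes | yes | no |
| Surgery on immersed annuli | yes | yes | no |
| Uniqueness of transverse position [LMT, Theorem D], for the windows | yes | yes | no |

The structure theory is replaced by the elementary Lemma 3. Two shadows that meet do so in a disc (Lemma 4), and this gives embeddedness, disjointness and the statement about windows together. Disjoint shadows are handled by unicoherence of the plane (Lemma 5). The passage from one annulus to a family is proved explicitly.

The division into two cases and the connectedness in Lemma 4 are due to [HT]. The idea of a further blowup is from [H]. The observation behind Lemma 3 goes back to [CLR] and [Fe2]. Building a blowup from a family of chords follows the proofs of the transverse surface theorem [Mo, L, LMT]. The independence of the semiflow from choices is a separate theorem of [H] and is not reproved here.

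## 2. Background

**(B1) The orbit space** [FM, §4]. The orbits of $\varphi$ in the universal cover $\widetilde M$ form a plane $P$ with transverse stable and unstable singular foliations. Leaves are properly embedded lines or stars. A stable leaf meets an unstable leaf at most once. Orbits in one stable leaf are forward asymptotic, and orbits in one unstable leaf are backward asymptotic.

A point is *periodic* if it has nontrivial stabilizer in $\pi_1M$. Singular points are periodic. If a leaf has nontrivial stabilizer, that stabilizer is infinite cyclic and the leaf contains exactly one periodic point.

**(B2) No perfect fits.** A nontrivial element of $\pi_1M$ fixes at most one point of $P$ [Fe1, Theorem 4.8].

**(B3) Dynamic blowups** [Mo], [LMT, §3]. A dynamic blowup $\psi$ replaces some singular orbits by suspensions of finite trees. Collapsing these gives a map $M\to M$ that is an orbit equivalence elsewhere. The orbit space $O$ of $\psi$ is a plane, and the induced map $\pi:O\to P$ collapses the finite trees.

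For periodic $p\in P$, let $T_p\subset O$ be the preimage of the union of the two leaves through $p$. It is a properly embedded directed tree with the following properties.

- Its finitely many vertices are lifts of closed orbits. Its edges, which we take to be open, are bounded *blown segments* and unbounded *prongs*.
- Orbits in an edge are forward asymptotic to its terminal vertex and backward asymptotic to its initial vertex, when these exist.
- Each vertex has even valence at least four, and incoming and outgoing edges alternate around it.
- Each component $Q$ of $O\setminus T_p$, called a *quadrant*, is bounded by a directed line running from a stable prong to an unstable prong.

Any equivariant expansion of vertices into planar trees that respects the third property is realized by a further dynamic blowup. It changes the flow only in arbitrarily small neighbourhoods of the corresponding closed orbits.

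**(B4) Passing a saddle.** The orbits in an edge fill an open annulus in $M$, which contains a closed curve transverse to the flow. Such a curve is the core of a thin annulus in $M$ transverse to the flow. We call this thin annulus a *gate* across the edge.

Take lifted gates across two edges of $\partial Q$. An orbit in $Q$ that meets one of them close enough to its core also meets the other. In between, it meets neither gate again, and it stays as close as we please to the strip over $\partial Q$ between the two cores. This is the usual passage near a saddle, applied at each intervening vertex.

**(B5) The strong transverse surface theorem** [LMT, Theorem A and the discussion following it]. A taut surface $F$ with $[F]\in\mathcal C_2(\varphi)$ is, after isotopy, positively transverse to a dynamic blowup $\psi$. Taking $\psi$ minimal, we may assume that $F$ meets the suspension of every blown segment (see also [HT, §2.2]).

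**(B6) Annuli** [W, §5]. Properly homotopic product annuli in $N$ are isotopic, and they are parallel if they are disjoint.

**(B7) Plane topology** [K]. Janiszewski's theorem says that if two compact subsets of $S^2$ have connected intersection and each has connected complement, then their union has connected complement. Unicoherence of the plane implies that each complementary component of a closed connected subset of $\mathbb R^2$ has connected frontier.

## 3. Two shadows

Fix $F$ and $\psi$ as in (B5). A *wall* is a component of the preimage of $F$ in $\widetilde M$. It is a plane separating $\widetilde M$. Orbits cross it only from below to above, and so at most once.

The walls cut $\widetilde M$ into closed *chambers*, which are the universal covers of the components of $N$. A wall of a chamber is a *floor* if the flow enters through it and a *ceiling* otherwise. An orbit that leaves a chamber never returns.

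A wall $\Sigma$ gives a partition
$$O=B\sqcup U\sqcup A$$
into the orbits that stay below $\Sigma$, cross $\Sigma$, and stay above $\Sigma$. The set $U$ is the *shadow* of $\Sigma$. It is an open disc, by invariance of domain.

**Lemma 3.** *The sets $A$ and $B$ are closed, so a connected set that misses $U$ lies in one of them. Moreover:*

(a) *If an edge $e$ has terminal vertex $v$ and $B$ meets $e\cup\{v\}$, then $\bar e\subset B$. The same holds for initial vertices and $A$.*

(b) *Every $x\in O$ that is not inside a blown segment lies on two properly embedded lines $s(x)$ and $u(x)$, independent of $\Sigma$, such that*
$$x\in B\Rightarrow s(x)\subset B,\qquad x\in A\Rightarrow u(x)\subset A.$$
*These lines lie over the stable and unstable leaves of $\pi(x)$. They cross at $x$ and meet nowhere else.*

*Proof.* By compactness of $F$, there is $\varepsilon>0$ such that any orbit coming within $\varepsilon$ of $\Sigma$ crosses it. Hence $A$ and $B$ are closed. We also obtain the basic observation:

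> If $x\in B$ and the orbit $y$ comes within $\varepsilon$ of $x$ at arbitrarily late times, then $y\in B$.

Indeed, $y$ is below $\Sigma$ at those times, and therefore at all earlier times. The same holds for $A$ with time reversed. This proves (a).

For (b), suppose first that the stable leaf of $\pi(x)$ is nonsingular, and let $s(x)$ be its preimage. Orbits of $\varphi$ in this leaf are forward asymptotic. At arbitrarily late times they are outside a fixed neighbourhood of the singular orbits. There the collapsing map has a uniformly continuous inverse, so the observation applies.

Otherwise $x$ is a vertex $v$ of some $T_p$, or lies on a stable prong ending at a vertex $v$. Let $s(x)$ be a line through $x$ made of two directed rays ending at $v$, and apply (a) edge by edge.

Define $u(x)$ symmetrically. If $x$ is a vertex, choose the four rays to alternate around it. If not, the last assertion follows from (B1). ∎

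Now fix a floor $\Sigma_0$ and a ceiling $\Sigma_1$ of one chamber, with partitions $O=B_i\sqcup U_i\sqcup A_i$. Let $H\le\pi_1M$ be the subgroup preserving both walls. No wall separates $\Sigma_0$ from $\Sigma_1$, and
$$B_0\subset B_1,\qquad A_1\subset A_0 .$$

**Lemma 4.** *If $U_0\cap U_1$ is nonempty, it is an open disc.*

*Proof.* We claim that each $x\notin U_0\cup U_1$ lies in an unbounded connected set missing both shadows. If $x$ is inside a blown segment, the closed segment misses both by Lemma 3(a), and we replace $x$ by an endpoint.

If $x\in B_0$, use $s(x)$. If $x\in A_1$, use $u(x)$. Otherwise $x\in A_0\cap B_1$. Then $s(x)$ misses $U_1$, and $U_0$ lies on one side of $u(x)$. Use the ray of $s(x)$ on the other side.

Put $K_i=S^2\setminus U_i$, where $S^2=O\cup\{\infty\}$. By the claim, $K_0\cap K_1$ is connected. So $U_0\cap U_1$ is connected, by Janiszewski's theorem. Each $K_i$ is connected and contains $\infty$, so $K_0\cup K_1$ is connected. Hence $U_0\cap U_1$ is simply connected. ∎

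**Lemma 5.** *Suppose that $U_0\cap U_1=\emptyset$ and $H\neq1$. Then $H$ is infinite cyclic, and some tree $T=T_p$ has a vertex $v$, with an incoming edge $e_0$ and an outgoing edge $e_1$, such that:*

(a) *$U_i\cap T=e_i$, and $e_0,e_1$ are not consecutive around $v$;*

(b) *the orbit $v$, the forward half-orbits in $e_0$ from $\Sigma_0$, and the backward half-orbits in $e_1$ from $\Sigma_1$ form an $H$-invariant strip $Z$ in the chamber;*

(c) *$H$ is the stabilizer of $e_0$, and also of $e_1$, and it fixes every edge at $v$.*

*Proof.* **Step 1: an invariant leaf.** Let $C$ be the component of $O\setminus\overline{U_0}$ containing $U_1$, and let $L$ be its frontier. Then $L$ is $H$-invariant, separates $O$, lies in $\overline{U_0}$, and is connected by (B7). Since $U_1\subset A_0$ and $\overline C$ misses $U_0$, we have $L\subset A_0$.

Consider a foliated rectangle in $P$ with singular points only at corners. Suppose that $x_1,x_2,x_3\in L$ lie over three distinct unstable segments of it, in this order, none of them a side. Then $u(x_2)$ misses $U_0$ and separates $x_1$ from $x_3$. This is impossible, because both points are in the closure of the connected set $U_0$.

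Every point of $P$ has a neighbourhood covered by finitely many such rectangles. So $\pi(L)$ locally meets only finitely many unstable leaves. As leaves are closed and $\pi(L)$ is connected, it lies in a single unstable leaf. By (B1), $H$ is infinite cyclic and fixes a point $p$ of that leaf.

Exchanging the roles of the two walls gives an $H$-invariant stable leaf in the same way. By (B2), its periodic point is also $p$. Put $T=T_p$.

**Step 2: both shadows meet $T$.** If $U_0$ lay in a quadrant $Q$, then $L$ would lie in the line $\partial Q$ and miss its stable prong. But a proper subset of a properly embedded line does not separate the plane. The argument for $U_1$ is symmetric.

**Step 3: any shadow meets at most one edge of $T$, and no vertex.** A generator of $H$ is represented by a loop in $F$, so it has intersection number zero with $F$. A power of it fixes every vertex of $T$. Since orbits cross $F$ only positively, no vertex of $T$ lies in a shadow.

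Suppose the shadow $U$ of some wall meets an edge $e$ of $T$. By Lemma 3(a), a terminal vertex of $e$ lies in $A$, as does every directed ray starting there. Likewise an initial vertex of $e$ lies in $B$, as does every directed ray ending there. If $Q,Q'$ are the quadrants beside $e$, the frontier of $Q\cup e\cup Q'$ consists of such rays. Hence $U\subset Q\cup e\cup Q'$. It follows that

$$\text{the part of }T\text{ beyond }e\text{ lies in }A,\text{ and the part before }e\text{ lies in }B.\tag{1}$$

**Step 4: the edges $e_0,e_1$.** Let $e_i$ be the edge met by $U_i$. The group $H$ preserves it and acts freely on it, so $U_i\cap e_i$ accumulates at both ends of $e_i$.

In fact $e_i\subset U_i$. For a blown segment this follows from Lemma 3(a). For a prong, a point $x\in e_i\setminus U_i$ would give a line $s(x)$ or $u(x)$ missing $U_i$. That line would either contain $e_i$ or separate its two ends, and both are impossible. In particular $e_0\ne e_1$.

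An edge strictly between $e_0$ and $e_1$ in $T$ would be a blown segment. By (B5) it would meet the shadow of a wall, and by (1) this wall would separate $\Sigma_0$ from $\Sigma_1$. So $e_0$ and $e_1$ share a vertex $v$.

Since $v\in\overline{U_1}\subset A_0$, statement (1) shows that $e_0$ is incoming at $v$. Similarly $e_1$ is outgoing. If they were consecutive, (B4) would give an orbit crossing both walls. This proves (a).

If an orbit in $e_0$ crossed another wall after $\Sigma_0$, then $\Sigma_0$ would be below that wall and, by (1), $\Sigma_1$ would be above it. This is impossible. The same argument applies to $e_1$, which proves (b).

An element preserving $e_0$ or $e_1$ fixes $v$. As it preserves orientation, it fixes every edge at $v$. It therefore preserves the chamber containing $v$, the floor through which $e_0$ enters, and the ceiling through which $e_1$ leaves. This proves (c). ∎

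## 4. Proof of Theorem 2

Each lift of $E_i$ joins a floor to a ceiling of a chamber. Since $N$ and $\partial N$ are aspherical, this pair of walls and the cyclic stabilizer of the lift determine the proper homotopy class of $E_i$. By (B6), it suffices to build disjoint annuli with the same data.

### 4.1. Annuli whose shadows meet

Let $(\Sigma_0,\Sigma_1)$ be a floor and ceiling whose shadows meet. By Lemma 4, the points of $\Sigma_0$ that flow to $\Sigma_1$ form an open disc $D$. Different ceilings give disjoint discs. So $V=D/H$ embeds in $R_-$ as a $\pi_1$-injective open subsurface, and pairs in different $\pi_1M$-orbits give disjoint subsurfaces.

A connected, $\pi_1$-injective open subsurface of a closed surface has finite type. Also, the inclusion $V\subset\Sigma_0/H$ is a homotopy equivalence. Therefore:

> **(2)** Every compact subset of $V$ lies in a compact subsurface $Y\subset V$ such that $\Sigma_0/H$ is $Y$ with a half-open collar attached to each boundary circle.

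For each $E_i$ that has a lift joining $\Sigma_0$ to $\Sigma_1$, choose one such lift. Their lower boundaries project to disjoint simple closed curves in $\Sigma_0/H$. Push these curves along the collars into $Y$, and then flow them to $R_+$.

This gives disjoint embedded flow annuli with the required data. Do this once for each orbit of pairs.

### 4.2. Annuli whose shadows are disjoint

Lemma 5 assigns to each lift $\widetilde E$ of a remaining annulus a pair $(e_0,e_1)$ of edges at a vertex $v$. Call this pair its *chord*.

The stabilizer of $\widetilde E$ is all of $H$, because an essential simple closed curve in $F$ is not a proper power. So $\widetilde E$ is equivariantly properly homotopic to the strip $Z$. In particular the chord determines the proper homotopy class, and by (B6) different annuli give different orbits of chords.

**Chords do not cross.** Suppose that $\widetilde E$ and $\widetilde E^*$ have chords at $v$ whose four edges are distinct and interlaced. By Lemma 5(a), the four walls involved are distinct. An arc across the strip $Z^*$ crosses $Z$ exactly once, at $v$. Counting intersections modulo two, every arc in the chamber joining the two walls of $\widetilde E^*$ must meet $\widetilde E$. But $\widetilde E^*$ contains such an arc and is disjoint from $\widetilde E$.

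**The blowup.** For an edge $e$ at $v$, let $Q(e)$ be the quadrant immediately counterclockwise from $e$ at $v$. In a small disc about $v$, represent each chord $(e_0,e_1)$ by a proper arc with ends in $Q(e_0)$ and $Q(e_1)$. Since chords do not cross, the arcs can be drawn disjointly.

Each arc divides the edges at $v$ into two blocks of consecutive edges, one ending with $e_0$ and the other with $e_1$. Both blocks have odd size, because directions alternate. Both have size at least three, by Lemma 5(a).

Replace $v$ by the tree dual to these arcs. It has one vertex for each complementary region and one new edge $f$ across each arc. Attach each old edge to the vertex of the region through which it leaves the disc. Direct $f$ from the block of $e_0$ to the block of $e_1$.

At the terminal vertex of $f$, the incoming edge $f$ replaces a block that begins and ends with incoming edges. The symmetric statement holds at its initial vertex. So directions still alternate. No vertex has valence two, since blocks have size at least three and different chords give different partitions.

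The construction is equivariant. By (B3), it is realized by a further blowup $\psi'$ supported away from $F$ and from the annuli of §4.1. The edge $f$ has stabilizer $H$. It comes after $e_0$ on $\partial Q(e_0)$, and before $e_1$ on $\partial Q(e_1)$.

**The annuli.** For each orbit of new edges $f$, choose a gate $G_f$. Take the gates so thin that they miss each other, $F$ and the annuli of §4.1. Let $G_f^0$ be the half of $G_f$ on the side of $Q(e_0)$, and $G_f^1$ the half on the side of $Q(e_1)$. We arrange the following.

> **(3)** Backward orbits from the outer boundary circle of $G_f^0$ reach $R_-$ without meeting a gate again. Forward orbits from the outer boundary circle of $G_f^1$ reach $R_+$ without meeting a gate again.

Fix $e_0$. Let $f_1,\dots,f_m$ be the new edges whose chords start at $e_0$, in their order along $\partial Q(e_0)$. They follow $e_0$ without interruption, and they give distinct gates by Lemma 5(c).

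Apply (B4), using a piece of $F$ as the gate across $e_0$. If the halves $G^0_{f_j}$ are thin enough, backward orbits from $G^0_{f_j}$ minus its core reach $R_-$, and their lifts reach $\Sigma_0$. On the way they can meet gates only in the halves $G^0_{f_i}$ with $i<j$.

Now take $i=m-1,\dots,1$ in turn. Shrink $G^0_{f_i}$ until it misses the backward orbits from the outer boundary circles of the $G^0_{f_j}$ with $j>i$. This is possible because those orbits sweep out compact annuli disjoint from its core. Treating the halves $G^1_f$ symmetrically gives (3).

By transversality, (3) also holds on small collars of the boundary circles. The orbit segments from these collars to $R_\pm$ are then pairwise disjoint. Slide each collar along its segments, keeping its inner circle fixed, so that exactly its outer circle lands on $R_\pm$.

Sliding along orbits preserves transversality. So the gates become disjoint, properly embedded annuli transverse to $\psi'$. They still miss the annuli of §4.1, which are unions of orbits in $N$. The annulus made from $G_f$ has a lift with stabilizer $H$ joining $\Sigma_0$ to $\Sigma_1$, as required. ∎

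## 5. Proof of Theorem 1

Let $F$ be a facet for $z$. It is taut and represents a positive multiple of $z$, so $[F]\in\mathcal C_2(\varphi)$. We use nothing else about $F$.

By Kneser–Haken finiteness, there is a family of disjoint, pairwise non-parallel product annuli in $N$ with the largest possible number of members. Apply Theorem 2 to it. The new annuli are disjoint, pairwise non-parallel and equally numerous, so they form a maximal family. Cut $N$ along them and restrict $\psi'$.

**Tightness.** Each copy of a flow annulus becomes a sutured annulus of the required kind.

A transverse annulus has one copy through which the flow leaves, which becomes part of $R_+$. The flow enters through the other copy, which becomes part of $R_-$. The first copy meets the old $R_-$ along the edge of a wedge filled with short orbit segments. In flow-box coordinates, with $t$ the flow direction, this wedge is
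$$S^1\times\{(r,t):0\le t\le r\}.$$
Remove its tip $\{r<\delta\}$. This leaves a flow annulus as the suture. Do the same where the second copy meets the old $R_+$, and round the other two corners.

The result is the sutured decomposition of $N$ along the family, with a tight semiflow obtained by restricting $\psi'$. Discarding the windows leaves a tight semiflow on $\operatorname{Guts}(M,z)$.

**Windows.** Let $W\cong S\times[0,1]$ be a window, where $S$ is its intersection with the original $R_-$. The surface $S$ has essential boundary curves. It is not an annulus, since otherwise two of our annuli would be parallel or $F$ would have a torus component. Hence $\pi_1S$ is not cyclic.

A lift of $W$ joins a floor $\Sigma_0$ to a ceiling $\Sigma_1$, with $\pi_1S\le H$. By Lemma 5, their shadows meet. So the annuli bounding $W$ come from §4.1, and $S$ lifts to a compact subsurface of $\Sigma_0/H$ with $\partial S\subset V$.

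Choose $Y$ as in (2), containing $\partial S$. Each component of the complement of $Y$ misses $\partial S$ and has noncompact closure, so it misses $S$. Thus $S\subset V$, and every orbit entering $W$ crosses it. The union of these orbit segments is compact and open in $W$, so it is all of $W$. Hence the flow on $W$ is a product. ∎

## References

- **[AZ]** I. Agol and Y. Zhang, *Guts in sutured decompositions and the Thurston norm*, arXiv:2203.12095.
- **[CLR]** D. Cooper, D. Long and A. Reid, *Bundles and finite foliations*, Invent. Math. 118 (1994).
- **[Fe1]** S. Fenley, *Foliations with good geometry*, J. Amer. Math. Soc. 12 (1999).
- **[Fe2]** S. Fenley, *Geometry of foliations and flows I: Almost transverse pseudo-Anosov flows and asymptotic behavior of foliations*, J. Differential Geom. 81 (2009).
- **[FM]** S. Fenley and L. Mosher, *Quasigeodesic flows in hyperbolic 3-manifolds*, Topology 40 (2001).
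- **[H]** Yu Huang, *Pseudo-Anosov flow and dynamics on guts*, arXiv:2608.30973.
- **[HT]** Junzhi Huang and S. Taylor, *Pseudo-Anosov flows, hyperbolic geometry, and the curve graph*, arXiv:2602.11595.
- **[K]** K. Kuratowski, *Topology*, Vol. II, Academic Press, 1968.
- **[L]** M. Landry, *Stable loops and almost transverse surfaces*, Groups Geom. Dyn. 17 (2023).
- **[LMT]** M. Landry, Y. Minsky and S. Taylor, *Transverse surfaces and pseudo-Anosov flows*, arXiv:2406.17717.
- **[Mo]** L. Mosher, *Dynamical systems and the homology norm of a 3-manifold II*, Invent. Math. 107 (1992).
- **[W]** F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
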